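\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\DeclareMathOperator{\cim}{cim}
\newcommand{\Gap}{\textnormal{\textsc{Gap}}}
\newcommand{\eps}{\varepsilon}

\title{A Single-Exponential Approximation Algorithm\\ for Complete Interval Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourneuf, Cocquet, Tang and Thomass\'e gave a polynomial-time algorithm which either finds $K_t$ as an interval minor of an ordered graph or concludes that $K_{f(t)}$ is not one, for a triply exponential function $f$. They asked for a better function, and left open both constant-factor approximation and fixed-parameter tractability.

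We achieve $f(t)=\lceil t2^{\eps t}\rceil$ for every fixed $\eps>0$. More generally, for all $t\le T$, we find $K_t$ in any ordered graph with a $K_T$ interval minor in time $n^{O(1+t/\log(2T/t))}$. A single-exponential $f$ is also available in time $O(m+n^{1+\eps})$. The exponent of $n$ in the general bound has the right order for all $t$ and $T$ if approximating $t$-\textsc{Clique} within a factor $2$ takes time $n^{\Omega(t)}$, and this assumption is necessary. Moreover, reaching $f(t)=2^{O(t^{1-\eps})}$ in polynomial time would solve \textsc{3-Sat} with $s$ clauses in time $2^{O(s^{1-\eps/3})}$. Finally, the problem is $\mathsf{NP}$-hard to approximate within $n^{1-\eps}$, and $\mathsf{W}[1]$-hard to approximate within any constant.
\end{abstract}

\section{Introduction}

The search for a large complete minor has been studied from two algorithmic angles. Robertson and Seymour~\cite{RS95} proved that it is fixed-parameter tractable, and Alon, Lingas and Wahl\'en~\cite{ALW07} approximated the optimum within a factor $O(\sqrt n)$. Bourneuf, Cocquet, Tang and Thomass\'e~\cite{BCTT25} raised the same two questions for interval minors, a containment relation introduced by Fox~\cite{Fox13} in his work on pattern-avoiding permutations.

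An \emph{ordered graph} is a graph with a linear order on its vertices. It has $n$ vertices and $m$ edges, and is given by its sorted list of vertices and its list of edges. A \emph{model} in an ordered graph $G$ is a family of pairwise disjoint nonempty intervals, any two of which are joined by an edge. Enlarging the intervals turns a model into one which partitions $V(G)$. The graph $K_t$ is an \emph{interval minor} of $G$ if $G$ has a model of size $t$. We write $\cim(G)$ for the largest such $t$, and $\omega(G)$ for the clique number. Logarithms are in base $2$. For integers $2\le t\le T$, we consider the following problem.

\begin{center}
\fbox{\parbox{0.92\textwidth}{$\Gap(t,T)$\\
\textbf{Input:} An ordered graph $G$.\\
\textbf{Output:} Yes if $\cim(G)\ge T$, No if $\cim(G)<t$, and either answer otherwise.}}
\end{center}

The main theorem of~\cite{BCTT25} solves $\Gap(t,f(t))$ in time $O(t\cdot mn^2)$ with $f(t)=2^{2^{2^{O(t)}}}$. We know of no later improvement. Our main result removes two exponentials, lowers the running time, and covers every gap.

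\begin{theorem}\label{thm:main}
With $t$ and $T$ part of the input, $\Gap(t,T)$ can be solved deterministically:
\begin{enumerate}
\item[(i)] in time $n^{O(1+t/\log(2T/t))}$, for all $2\le t\le T$;
\item[(ii)] in time $O(n^2\log^2 n)$, if $T\ge 2^{t+1}$;
\item[(iii)] in time $O(m+n^{1+\eps})$, if $T\ge 2(8/\eps)^t$, for any fixed $0<\eps\le1$.
\end{enumerate}
Each algorithm outputs a model of size $t$ whenever it answers Yes.
\end{theorem}

By (i), one can take $f(t)=\lceil t2^{\eps t}\rceil$ in time $n^{O(1/\eps)}$, for every $0<\eps\le 1$. In terms of the optimum, we find a model of size $c\log\cim(G)$ in polynomial time, for any constant $c$ and all large enough values of $\cim(G)$. The previous guarantee was $\Omega(\log\log\log\cim(G))$.

The algorithm of~\cite{BCTT25} iterates delayed decompositions, which are computed from the edges of $G$, and it pays for a Ramsey argument at each iteration. We use one decomposition which ignores the edges altogether: the tree of dyadic intervals. Any $t$ disjoint intervals, each containing a member of an unknown large model, form a model themselves. We show that such intervals can always be chosen with a short description in the dyadic tree, and we try all short descriptions.

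The remaining exponential is unlikely to disappear.

\begin{theorem}\label{thm:sat}
Let $0<\eps<1$. Suppose that $\Gap(t,f(t))$ can be solved in time polynomial in $n$ and $t$, for some $f(t)=2^{O(t^{1-\eps})}$. Then \textsc{3-Sat} with $s$ clauses can be solved in time $2^{O(s^{1-\eps/3})}$.
\end{theorem}

We do not assume the Exponential Time Hypothesis (ETH) anywhere, since it has recently been reported to be false, see~\cite{SH26}. The conclusion of Theorem~\ref{thm:sat} would contradict the hypothesis SH, which is used in its place in~\cite{SH26}.

To decide between $2^{t^{1-o(1)}}$ and $2^{\Omega(t)}$, we compare our problem with \textsc{Clique}. For fixed $t$ and $T$, let $\alpha(t,T)$ be the infimum of the reals $\alpha\ge2$ such that $\Gap(t,T)$ can be solved in time $O(n^\alpha)$. Define $\kappa(t)$ in the same way for the problem of distinguishing $\omega(G)\ge 2t$ from $\omega(G)<t$. Exhaustive search gives $2\le\kappa(t)\le t$. The following comparison is unconditional.

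\begin{theorem}\label{thm:clique}
There is a constant $C$ such that, for all $2\le t\le T$,
\[
\alpha(t,T)\ge\frac1C\cdot\frac{\kappa(t)}{\log(2T/t)},
\]
and, if $T\ge16t$,
\[
\alpha(t,T)\le C\left(1+\frac{\kappa(t)\log(2t/\kappa(t))}{\log(2T/t)}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:equiv}
We have $\alpha(t,T)=\Theta(1+t/\log(2T/t))$ on the whole range $2\le t\le T$ if and only if $\kappa(t)=\Omega(t)$. There is a function $f(t)=2^{o(t)}$ with $\alpha(t,f(t))$ bounded if and only if $\kappa(t)=o(t)$.
\end{corollary}

\begin{proof}
If $\kappa(t)=\Omega(t)$, the first inequality and $\alpha(t,T)\ge2$ match Theorem~\ref{thm:main}(i). If $\alpha(t,f(t))$ is bounded, the first inequality gives $\kappa(t)=O(\log f(t))$. For the other two implications, take $f(t)=\lceil16t(2t/\kappa(t))^{\kappa(t)}\rceil$. By the second inequality, $\alpha(t,f(t))$ is bounded. Moreover, $\log f(t)=o(t)$ along any sequence on which $\kappa(t)/t$ tends to $0$.
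\end{proof}

We are not aware of any algorithm showing that $\kappa(t)=o(t)$. A linear lower bound on the exponent for approximating \textsc{Clique} was derived from Gap-ETH in~\cite{CCK20}, and nearly linear ones from ETH in~\cite{GLRSW24,BKM25}. We do not use these results.

\subsection*{Hardness of constant-factor approximation}

Computing $\cim(G)$ was shown to be $\mathsf{NP}$-hard in~\cite{BCTT25}, where the existence of a constant-factor approximation and of an $\mathsf{FPT}$ algorithm was left open. A short argument excludes both under the standard assumptions, and excludes every polynomial $f$ in polynomial time.

\begin{theorem}\label{thm:hard}
For every $0<\eps<1/2$, it is $\mathsf{NP}$-hard to distinguish $\cim(G)\ge n^{1-\eps}$ from $\cim(G)\le n^\eps$. For every integer $c\ge1$, $\Gap(t,ct)$ is $\mathsf{W}[1]$-hard when parameterized by $t$.
\end{theorem}

We use two products. The ordered graph $G[H]$ is obtained by replacing each vertex of $G$ by a copy of $H$, and joining two copies completely when the corresponding vertices are adjacent. The graph $K_k\times G$ has vertex set $[k]\times V(G)$, where $(i,u)$ and $(j,v)$ are adjacent if $i\ne j$ and $uv\in E(G)$. Their clique numbers are $\omega(G)\omega(H)$ and $\min(k,\omega(G))$. The claim below adapts a counting argument from the Ramsey constructions of~\cite{CFLS17,BCTT25}.

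\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Both parts rest on the following inequality.

\begin{claim*}
$\cim(G[H])\le\omega(G)\cim(H)+2\cim(G)$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Fix a model in $G[H]$. The copies of $H$ which contain a member of the model correspond to a clique of $G$, and each contains at most $\cim(H)$ members. All other members meet at least two copies. List those from left to right and keep the first, the third, and so on. No copy meets two kept members, so their projections form a model in $G$.
\end{proof}

For every $\delta>0$ small enough, it is $\mathsf{NP}$-hard to distinguish $\omega(G)\ge q^{1-\delta}$ from $\omega(G)\le q^\delta$ on $q$-vertex graphs~\cite{Has99,Zuc07}. Take $\delta=1/j$ for a large integer $j\ge3/\eps$, and assume $q\ge2j$. Order $G$ arbitrarily and set $G^1=G$ and $G^{i+1}=G[G^i]$. Then $G^j$ has $n=q^j$ vertices, and induction gives
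\[
\omega(G)^j\le\cim(G^j)\le2jq\,\omega(G)^{j-1}.
\]
So $\cim(G^j)\ge n^{1-\eps}$ in the first case, and $\cim(G^j)\le q^3\le n^\eps$ in the second.

By Lin's theorem~\cite{Lin21}, distinguishing $\omega(G)\ge k$ from $\omega(G)<k/(12c)$ is $\mathsf{W}[1]$-hard with parameter $k$. We may assume $k\ge12c$. Order $H=K_k\times G$ lexicographically, so that it consists of $k$ independent intervals. Each of them contains at most one member of a model, and at most $k-1$ members meet two of them. Thus $\cim(H)<2k$, and
\[
\omega(H)^2\le\cim(H[H])\le6k\,\omega(H).
\]
Set $t=\lfloor k^2/c\rfloor$. Then $\cim(H[H])\ge k^2\ge ct$ in the first case, and $\cim(H[H])<k^2/(2c)\le t$ in the second.
\end{proof}

\subsection*{Perspectives}

Two quantitative questions remain. The base of the exponential in Theorem~\ref{thm:main}(iii) depends on $\eps$, and we do not know whether $f(t)=2^{O(t)}$ is possible in time $O(m+n)$. Also, the two bounds of Theorem~\ref{thm:clique} differ by a factor of order $\log(2t/\kappa(t))$. This factor is constant when $\kappa(t)=\Omega(t)$, but we could not remove it in general.

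\subsection*{Organization of the paper}

Section~\ref{sec:dyadic} contains two lemmas which locate members of an unknown partition in the dyadic tree. Section~\ref{sec:algo} turns them into algorithms, proving Theorem~\ref{thm:main} and the upper bound of Theorem~\ref{thm:clique}. Section~\ref{sec:lower} gives the reduction behind the lower bound of Theorem~\ref{thm:clique} and Theorem~\ref{thm:sat}.

\section{Dyadic decomposition}\label{sec:dyadic}

\subsection{Definition}

Appending isolated vertices does not affect the existence of a model of size $t\ge2$, since every member of such a model contains an endpoint of an edge. We therefore work on the vertex set $V=\{0,\dots,2^h-1\}$, where $h=\lceil\log n\rceil$.

The \emph{dyadic tree} has root $V$, at depth $0$. Its nodes are intervals, and the children of a node with at least two vertices are its two halves. A set of nodes in a rooted forest is \emph{closed} if it contains the parent of each of its non-root elements. A nonempty closed set in the dyadic tree is described by two bits per element, listed in breadth-first order, which tell which children belong to the set. Hence there are at most $4^\ell$ nonempty closed sets with at most $\ell$ nodes, and they can be listed by decoding all strings of $2\ell$ bits.

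Let $\mathcal I$ be a partition of $V$ into intervals. An interval is \emph{full} if it contains a member of $\mathcal I$. We will use two observations repeatedly.
\begin{enumerate}
\item[(O1)] If $\mathcal I$ is a model, then any family of pairwise disjoint full intervals is a model.
\item[(O2)] Let $S$ be the set of first vertices of the members of $\mathcal I$. If $X_1<\dots<X_{2t}$ are disjoint intervals meeting $S$, then the $t$ intervals $[\min X_{2i-1},\max X_{2i}]$ are disjoint and full.
\end{enumerate}
For (O2), note that an interval containing two elements $u<v$ of $S$ contains the member of $\mathcal I$ which starts at $u$.

\subsection{Chains}

Let $Y$ be a proper descendant of a node $X$. Then $X\setminus Y$ consists of an interval to the left of $Y$ and an interval to its right, one of which may be empty. Let $J(X,Y)$ be the one containing the sibling of $Y$. A \emph{$t$-chain} is a sequence of nodes $V=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_{t-1}$. Its \emph{parts} are the $t$ pairwise disjoint intervals
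\[
J(X_0,X_1),\ \dots,\ J(X_{t-2},X_{t-1}),\ X_{t-1}.
\]
As in~\cite{BCTT25}, each step sets aside one interval to the left or to the right of all later ones.

\begin{lemma}\label{lem:chain}
If $\mathcal I$ is a partition of $V$ into at least $2^{t+1}$ intervals, then all the parts of some $t$-chain are full.
\end{lemma}

\begin{proof}
Let $c(X)$ be the number of members of $\mathcal I$ meeting $X$. We first show that every node $X$ with $c(X)\ge4$ has a proper descendant $Y$ such that $J(X,Y)$ is full and
\begin{equation}\label{eq:half}
c(Y)+2\ge\frac{c(X)+2}{2}.
\end{equation}
Walk down from $X$, always moving to a child with the larger value of $c$. At a node $Y$ of the walk, a member of $\mathcal I$ is \emph{lost} if it meets $X$ but not $Y$. Stop at the first $Y$ for which two lost members lie on the same side of $Y$. This happens, because at least three members are lost at a leaf. At most two members are lost at the parent of $Y$, so $c(Y)\ge(c(X)-2)/2$, which is~\eqref{eq:half}.

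By symmetry, assume that two lost members $I<I'$ lie to the left of $Y$. The last step increased the number of members lost on the left, so $Y$ is a right child. Since $I$ meets $X$ and $I<I'<Y$, we have $I'\subseteq J(X,Y)$, as required.

Now iterate from $X_0=V$. By~\eqref{eq:half}, we have $c(X_i)+2>2^{t+1-i}$. Thus $c(X_i)\ge4$ for $i\le t-2$, and the construction reaches $X_{t-1}$. Finally $c(X_{t-1})\ge3$, so $X_{t-1}$ is full.
\end{proof}

\subsection{A branching lemma}

A chain follows a single branch and loses a factor $2$ at each step. To bring the base of the exponential close to $1$, we must follow many branches. The next lemma finds $b$ disjoint nodes meeting a given set, all near a small closed set. The parameter $a$ trades the size of the closed set against the distance to it. Theorem~\ref{thm:main} only needs $a=b$.

\begin{lemma}\label{lem:tree}
Let $a\le b$ and $\lambda$ be positive integers, and set $D=\lambda\lceil\log(4b/a)\rceil$. Let $S\subseteq V$ satisfy $|S|\ge2b\cdot2^{h/\lambda}$. Then there are a closed set $A$ of at most $h+2a\lambda$ nodes and $b$ pairwise disjoint nodes meeting $S$, each at distance at most $D$ below a node of $A$.
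\end{lemma}

\begin{proof}
The nodes meeting $S$ form a subtree $R$ containing the root. Let $n_j$ be the number of nodes of $R$ at depth $j$, and let $\sigma_j=n_0+\dots+n_j$, with $\sigma_j=0$ for $j<0$.

\begin{claim*}
Some $j\in\{0,\dots,h\}$ satisfies $n_j\ge b\bigl(1+\sigma_{j-D}/(a\lambda)\bigr)$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Suppose not. We show by induction that $n_j<2b\cdot2^{j/\lambda}$. We have $1-2^{-1/\lambda}\ge1/(2\lambda)$ by concavity, and $2^{-D/\lambda}\le a/(4b)$. As $D\ge1$, the induction hypothesis gives
\[
\sigma_{j-D}\le\frac{2b\cdot2^{(j-D)/\lambda}}{1-2^{-1/\lambda}}\le a\lambda\,2^{j/\lambda}.
\]
Therefore $n_j<b(1+2^{j/\lambda})\le2b\cdot2^{j/\lambda}$. For $j=h$, this contradicts $n_h=|S|$.
\end{proof}

Fix such a $j$. If $j<D$, take $A=\{V\}$ and any $b$ nodes of $R$ at depth $j$. Otherwise, consider the tree formed by the $\sigma_{j-D}$ nodes of $R$ of depth at most $j-D$. We cut it into connected pieces by the usual greedy procedure. While at least $a\lambda$ nodes remain, choose a deepest node whose remaining subtree has at least $a\lambda$ nodes, and remove this subtree. It has at most $2(a\lambda-1)+1$ nodes. The nodes left at the end, if any, form one more piece.

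There are at most $1+\sigma_{j-D}/(a\lambda)$ pieces, each with fewer than $2a\lambda$ nodes. Every node of $R$ at depth $j$ lies at distance $D$ below a node of some piece. By the claim, one piece serves at least $b$ of these nodes, and they are pairwise disjoint as they have the same depth. Let $A$ consist of this piece and the ancestors of its top node.
\end{proof}

We will apply Lemma~\ref{lem:tree} when $|S|\ge T$ and $4b\le T\le n$, with
\begin{equation}\label{eq:lambda}
\lambda=\left\lceil\frac{h}{\log(T/(2b))}\right\rceil\le\frac{2h}{\log(T/(2b))}.
\end{equation}
The inequality holds because $1\le\log(T/(2b))\le h$, and this choice ensures that $T\ge2b\cdot2^{h/\lambda}$.

\section{The approximation algorithms}\label{sec:algo}

Each algorithm below answers No at once if $n<T$, so we assume $T\le n$. When $\cim(G)\ge T$, we denote by $\mathcal I$ a model of size $T$ which partitions $V$, and by $S$ the set of first vertices of its members.

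\subsection{An algorithm for every gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $T<8t$, then $\log(2T/t)<4$, and we can afford to try all partitions into $t$ intervals in time $n^{t+O(1)}$. Assume that $T\ge8t$. Set $a=b=2t$, define $\lambda$ by~\eqref{eq:lambda}, and let $\ell=h+4b\lambda$.

The algorithm goes through all closed sets of at most $\ell$ nodes, and all choices of pairwise disjoint nodes $X_1<\dots<X_{2t}$ in such a set. If the intervals $[\min X_{2i-1},\max X_{2i}]$ form a model, it outputs them and answers Yes. If this never happens, it answers No.

\begin{claim*}
If $\cim(G)\ge T$, then a model is found.
\end{claim*}

\begin{proof}[Proof of the Claim]
Apply Lemma~\ref{lem:tree} to $S$, noting that $D=2\lambda$. Add to $A$ the paths leading down to the $b$ nodes given by the lemma. The result is a closed set with at most $h+2b\lambda+bD=\ell$ nodes which contains these $b$ nodes. By (O1) and (O2), they pass the test.
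\end{proof}

There are at most $4^\ell\cdot2^\ell$ tests, each taking polynomial time. Since $T\ge8t$, we have $\log(2T/t)\le4\log(T/(4t))$, so~\eqref{eq:lambda} gives
\[
\ell\le h\left(1+\frac{64t}{\log(2T/t)}\right).
\]
As $h\le2\log n$, the running time is $n^{O(1+t/\log(2T/t))}$.
\end{proof}

\subsection{Faster algorithms for exponential gaps}

We work on a word RAM with words of $O(\log n)$ bits.

\begin{lemma}\label{lem:fast}
If $n\ge2^{t+1}$, then $\Gap(t,2^{t+1})$ can be solved in time $O\bigl(m+nh^2\binom{h}{t-2}\bigr)$, with a model of size $t$ accompanying each Yes. Repeated edges are allowed in the input.
\end{lemma}

\begin{proof}
We test, for every $t$-chain, whether its parts form a model. This is correct by Lemma~\ref{lem:chain} and (O1). A $t$-chain is determined by $X_{t-1}$ and the depths of $X_1,\dots,X_{t-2}$, so there are at most $2^{h+1}\binom{h}{t-2}$ of them. It remains to perform each test in time $O(h^2)$.

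The \emph{level} of an edge $uv$ is the depth of the smallest node containing $u$ and $v$. It depends only on the bitwise exclusive or of $u$ and $v$, so it can be read from a table of size $2^h$. For each node $Z$, let $L(Z)$ be the set of levels of the edges with an endpoint in $Z$. We compute all these sets, as Boolean arrays, from the leaves upwards in time $O(m+nh)$.

Suppose that a node $Z$ is contained in the sibling of a node $Y$, and that the parent of $Y$ has depth $d$. An edge with an endpoint in $Z$ has level $d$ exactly when its other endpoint is in $Y$. So $Y$ and $Z$ are joined by an edge if and only if $d\in L(Z)$.

Given a chain, consider $X_{t-1}$ together with the siblings of the non-root nodes on the path from the root to $X_{t-1}$. These are at most $h+1$ nodes, and any two of them are in the position just described. Each part of the chain is a union of some of them. Hence $O(h^2)$ operations determine which parts are joined by an edge.
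\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Item (ii) follows from Lemma~\ref{lem:fast}, since $\binom{h}{t-2}\le2^h<2n$.

For (iii), let $\beta=\lceil3/\eps\rceil\le4/\eps$, so that $n\ge T\ge2^{t+1}\beta^t$. Cut $V(G)$ into intervals of $\beta^t$ vertices, the last one possibly shorter, and contract each of them, discarding loops. This gives in time $O(m+n)$ an ordered graph $G'$ with $n'$ vertices, where $2^{t+1}\le n'\le2n/\beta^t$. Every model in $G'$ lifts to a model in $G$.

Conversely, from a model of size $T$ in $G$, keep the members whose rank in the left-to-right order is a multiple of $\beta^t$. At least $\beta^t-1$ vertices separate any two of them, so no contracted interval meets both. They yield a model of size at least $2^{t+1}$ in $G'$. It therefore suffices to apply Lemma~\ref{lem:fast} to $G'$. By the binomial theorem,
\[
n'\binom{h}{t-2}\le2n\binom{h}{t-2}\beta^{-(t-2)}\le2n(1+1/\beta)^h\le2n\cdot2^{\eps h/2}=O(n^{1+\eps/2}).
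\]
The total running time is thus $O(m+n^{1+\eps})$.
\end{proof}

\subsection{Using an algorithm for cliques}

If cliques can be approximated faster than by exhaustive search, it pays to guess a smaller closed set and leave the remaining choices to the clique algorithm.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:clique}]
Fix $t$ and $T\ge16t$. Set $a=\lceil\kappa(t)\rceil$ and $b=4t$, define $\lambda$ by~\eqref{eq:lambda}, and define $D$ as in Lemma~\ref{lem:tree}.

For every nonempty closed set $A$ of at most $h+2a\lambda$ nodes, let $A^+$ be the set of nodes at distance at most $D$ below a node of $A$. Then $|A^+|\le2^{D+1}|A|$. Let $\Gamma_A$ be the graph whose vertices are the nonempty intervals $[\min X,\max Y]$ with $X,Y\in A^+$, two of them being adjacent if they are disjoint and joined by an edge of $G$. It can be built in time $n^{O(1)}$. On each $\Gamma_A$, run an algorithm with exponent $a+1$ which answers Yes if $\omega(\Gamma_A)\ge2t$ and No if $\omega(\Gamma_A)<t$. Answer Yes if some call does, and No otherwise.

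Cliques of $\Gamma_A$ are models in $G$, so the answer is No when $\cim(G)<t$. When $\cim(G)\ge T$, Lemma~\ref{lem:tree} gives a set $A$ such that $A^+$ contains $4t$ disjoint nodes meeting $S$. Then $\omega(\Gamma_A)\ge2t$ by (O1) and (O2), and the answer is Yes.

Since $t$ and $T$ are fixed, $|A|^{2(a+1)}=n^{o(1)}$. The running time is therefore at most
\[
4^{h+2a\lambda}\cdot2^{2(D+1)(a+1)}\cdot n^{O(1)}=n^{O(1+aD/h)}.
\]
Finally, $a\le2\kappa(t)$, $\lceil\log(4b/a)\rceil=O(\log(2t/\kappa(t)))$, and $\lambda/h=O(1/\log(2T/t))$ by~\eqref{eq:lambda}. This gives the stated exponent.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In the powers used for Theorem~\ref{thm:hard}, the optimum of a negative instance may grow at each substitution. We now amplify the gap while keeping this optimum bounded. Each substitution will examine only a few parts of a multipartite graph, and these parts will change from one node of a binary forest to the next.

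The construction draws on the consistency graphs of Feige, Goldwasser, Lov\'asz, Safra and Szegedy~\cite{FGLSS96} and on the randomized products of Berman and Schnitger~\cite{BS92}. Random choices along a binary tree were used by Fox~\cite{Fox13} to construct dense matrices without large complete interval minors.

\subsection{Labeling a forest}

Let $k,r,K$ be positive integers with $K\le30k$. Let $F$ be the forest consisting of $k$ complete binary trees with $r$ levels each. It has $k2^{r-1}$ leaves. Suppose that every node $x$ of $F$ carries a label $\Lambda(x)\subseteq[K]$. For $P\subseteq[K]$, let $F_P$ be the set of nodes $x$ such that the labels of $x$ and of all its ancestors are contained in $P$.

\begin{lemma}\label{lem:labels}
One can compute deterministically, in time $2^{O(k+r)}$, labels of size at most $34$ such that $|F_P|<k$ for every $P\subseteq[K]$ with $|P|\le K/2$.
\end{lemma}

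\begin{proof}
Form each label by drawing $34$ elements of $[K]$, all draws being uniform and independent. Consider the pairs $(P,A)$ where $|P|\le K/2$ and $A$ is a closed set of exactly $k$ nodes. Such a set $A$ is described by one bit for each root of $F$ and two bits for each element of $A$. So there are at most $2^{K+3k}\le2^{33k}$ pairs.

Call a pair \emph{bad} if all labels in $A$ are contained in $P$. This has probability at most $2^{-34k}$, so the expected number of bad pairs is less than $1$. Fix the draws one at a time without increasing the conditional expectation. Each conditional expectation is a sum of at most $2^{33k}$ explicit products, so this takes time $2^{O(k+r)}$ in total. The resulting labeling has no bad pair. Since $F_P$ is closed, it would contain a closed set of exactly $k$ nodes if $|F_P|\ge k$, and the lemma follows.
\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:reduction}
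Let $k,r,K$ be positive integers with $K\le30k$, and let $N\ge2$. Let $\Gamma$ be a graph whose vertex set is the disjoint union of given independent sets $W_1,\dots,W_K$, each of size at most $N$. One can construct, in time $2^{O(k)}N^{O(r)}$, an ordered graph $G$ with at most $k2^rN^{34r}$ vertices such that:
\begin{itemize}
\item if $\omega(\Gamma)=K$, then $\cim(G)\ge\omega(G)\ge k2^{r-1}$;
\item if $\omega(\Gamma)\le K/2$, then $\cim(G)<8k$.
\end{itemize}
\end{lemma}

\begin{proof}
Label $F$ using Lemma~\ref{lem:labels}. A \emph{record} of length $j\in\{0,\dots,r\}$ is a sequence $\rho=(x_1,Q_1,\dots,x_j,Q_j)$ such that:
\begin{itemize}
\item $x_1,\dots,x_j$ is a downward path of $F$ starting at a root;
\item $Q_i$ consists of exactly one vertex of $W_p$ for each $p\in\Lambda(x_i)$;
\item $Q(\rho)=Q_1\cup\dots\cup Q_j$ is a clique of $\Gamma$.
\end{itemize}
The vertices of $G$ are the records of length $r$. They are ordered lexicographically, with respect to arbitrary orders on the nodes of $F$ and on the subsets of $V(\Gamma)$. Distinct vertices $\rho,\rho'$ are adjacent if $Q(\rho)\cup Q(\rho')$ is a clique. The bounds on the size of $G$ and on the construction time are immediate.

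If $\Gamma$ has a clique of size $K$, it has one vertex in each $W_p$. Using only these vertices, we get one record of length $r$ for each leaf of $F$, and these records are pairwise adjacent. This proves the first item.

Now assume that $\omega(\Gamma)\le K/2$, and fix a model $\mathcal I$ in $G$. The \emph{block} of a record $\rho$ is the set of vertices of $G$ having $\rho$ as a prefix. It is an interval, possibly empty. A record is \emph{active} if its block contains a member of $\mathcal I$.

\begin{claim*}
At most $k-1$ records of positive length are active.
\end{claim*}

\begin{proof}[Proof of the Claim]
The blocks of two active records $\rho,\rho'$ either share a vertex or are joined by an edge. In both cases $Q(\rho)\cup Q(\rho')$ is a clique. Hence the union $Q^*$ of the sets $Q(\rho)$ over all active records is a clique. Let $P$ be the set of indices $p$ such that $Q^*$ meets $W_p$. Then $|P|\le K/2$.

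If $(x_1,Q_1,\dots,x_j,Q_j)$ is active and $j\ge1$, then $x_j\in F_P$. Moreover, $x_j$ determines this record: it determines its ancestors $x_i$, and $Q_i=Q^*\cap\bigcup_{p\in\Lambda(x_i)}W_p$ because $Q^*$ has at most one vertex in each $W_p$. We conclude using $|F_P|<k$.
\end{proof}

Assign each member of $\mathcal I$ to the longest record whose block contains it. This record is active.

\begin{claim*}
The empty record receives at most $3k-1$ members, and every other record receives at most $5$.
\end{claim*}

\begin{proof}[Proof of the Claim]
The block of a record of length $r$ is a single vertex, so consider a shorter record $\rho$. Split its block into $d$ intervals, called \emph{zones}, according to the node $y$ which follows $\rho$. Here $d=k$ if $\rho$ is empty, and $d=2$ otherwise. At most $d-1$ members meet more than one of these zones.

The zone of $y$ is the union of the blocks of the records $(\rho,y,Q)$. No edge joins two of these blocks, since the union of two different choices of $Q$ has two vertices in some $W_p$. Suppose that the zone contains three members $I<I'<I''$ assigned to $\rho$. An edge between $I$ and $I''$ lies in the block of a single record $(\rho,y,Q)$. This block is an interval, so it contains $I'$, contradicting the assignment of $I'$ to $\rho$. Thus $\rho$ receives at most $(d-1)+2d$ members.
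\end{proof}

Together, the claims give $|\mathcal I|\le3k-1+5(k-1)<8k$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:clique}]
For $t<8$, the bound follows from $\kappa(t)\le t$ and $\alpha(t,T)\ge2$. Let $t\ge8$, and set $k=\lfloor t/8\rfloor$ and $K=2t$. Then $t\le15k$, so $K\le30k$. Set
\[
r=1+\lceil\log(T/k)\rceil\le6\log(2T/t).
\]
Given a graph $G_0$ with $N\ge2$ vertices, apply Lemma~\ref{lem:reduction} to $\Gamma=K_{2t}\times G_0$, with $W_p=\{p\}\times V(G_0)$. If $\omega(G_0)\ge2t$, then $\cim(G)\ge k2^{r-1}\ge T$. If $\omega(G_0)<t$, then $\cim(G)<8k\le t$.

For fixed $t$ and $T$, the graph $G$ has $O(N^{34r})$ vertices and is built in time $N^{O(r)}$, up to a factor independent of $N$. Consequently,
\[
\kappa(t)\le O(r)+34r\,\alpha(t,T)=O\bigl(\alpha(t,T)\log(2T/t)\bigr).\qedhere
\]
\end{proof}

For Theorem~\ref{thm:sat}, we need Dinur's PCP of quasilinear size. We state it with one constraint for each random string of the verifier.

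\begin{theorem}[\cite{Din07}]\label{thm:pcp}
A \textsc{3-Sat} formula with $s\ge2$ clauses can be transformed in polynomial time into a list of $M=O(s\log^{O(1)}s)$ constraints, each on $O(1)$ Boolean variables, where $M$ is a power of $2$. If the formula is satisfiable, some assignment satisfies all the constraints. Otherwise, every assignment satisfies at most half of them.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Apply Theorem~\ref{thm:pcp} to a formula with $s$ clauses. Let $k$ be the power of $2$ with $\sqrt s\le k<2\sqrt s$. Repeating the list if necessary, we may assume that $k$ divides $M$. Split the constraints into $k$ groups of equal size.

Let $W_p$ be the set of assignments to the variables of the $p$th group which satisfy all its constraints. Then $|W_p|\le N=2^{O(M/k)}$. Form a graph $\Gamma$ on the disjoint union of these sets by joining two assignments from different groups when they agree on their common variables. If the formula is satisfiable, then $\omega(\Gamma)=k$. Otherwise $\omega(\Gamma)\le k/2$, since the assignments in a clique have a common extension.

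Set $t=8k$. By the assumption on $f$, we can choose an integer $r=O(k^{1-\eps})$ with $2^{r-1}\ge f(t)$. Lemma~\ref{lem:reduction} with $K=k$ gives an ordered graph $G$ such that $\cim(G)\ge f(t)$ if the formula is satisfiable, and $\cim(G)<t$ otherwise. Building $G$ and solving $\Gap(t,f(t))$ on it takes time $2^{O(k+rM/k)}$. Finally,
\[
k+\frac{rM}{k}=O\bigl(\sqrt s+s^{1-\eps/2}\log^{O(1)}s\bigr)=O(s^{1-\eps/3}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALW07}
N.~Alon, A.~Lingas and M.~Wahl\'en.
Approximating the maximum clique minor and some subgraph homeomorphism problems.
\emph{Theoretical Computer Science} 374, 2007.

\bibitem{BKM25}
M.~Bafna, Karthik~C.~S. and D.~Minzer.
Near optimal constant inapproximability under ETH for fundamental problems in parameterized complexity.
In \emph{STOC}, 2025.

\bibitem{BS92}
P.~Berman and G.~Schnitger.
On the complexity of approximating the independent set problem.
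\emph{Information and Computation} 96, 1992.

\bibitem{BCTT25}
R.~Bourneuf, J.~Cocquet, C.~Tang and S.~Thomass\'e.
A polynomial-time approximation algorithm for complete interval minors.
In \emph{APPROX/RANDOM}, LIPIcs 353, Article 15, 2025. arXiv:2505.05997.

\bibitem{CCK20}
P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai and L.~Trevisan.
From Gap-Exponential Time Hypothesis to fixed parameter tractable inapproximability: Clique, Dominating Set, and more.
\emph{SIAM Journal on Computing} 49, 2020.

\bibitem{CFLS17}
D.~Conlon, J.~Fox, C.~Lee and B.~Sudakov.
Ordered Ramsey numbers.
\emph{Journal of Combinatorial Theory, Series B} 122, 2017.

\bibitem{Din07}
I.~Dinur.
The PCP theorem by gap amplification.
\emph{Journal of the ACM} 54, 2007.

\bibitem{FGLSS96}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy.
Interactive proofs and the hardness of approximating cliques.
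\emph{Journal of the ACM} 43, 1996.

\bibitem{Fox13}
J.~Fox.
Stanley--Wilf limits are typically exponential.
arXiv:1310.8378, 2013.

\bibitem{GLRSW24}
V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun and K.~Wu.
Almost optimal time lower bound for approximating parameterized Clique, CSP, and more, under ETH.
arXiv:2404.08870, 2024.

\bibitem{Has99}
J.~H\aa stad.
Clique is hard to approximate within $n^{1-\eps}$.
\emph{Acta Mathematica} 182, 1999.

\bibitem{Lin21}
B.~Lin.
Constant approximating $k$-Clique is W[1]-hard.
In \emph{STOC}, 2021.

\bibitem{SH26}
MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{RS95}
N.~Robertson and P.~D.~Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{Journal of Combinatorial Theory, Series B} 63, 1995.

\bibitem{Zuc07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
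\emph{Theory of Computing} 3, 2007.

\end{thebibliography}

\end{document}
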